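\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\restrict}{\upharpoonright}

\begin{document}
\title{Strings of maximal Kolmogorov complexity\\ and the halting problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kjos-Hanssen, Merkle and Stephan proved that an oracle computes the halting
problem iff it computes a string of maximal prefix-free complexity at every
length. Calude asked whether infinitely many lengths suffice. It is shown
that they do whenever the set of these lengths is not strongly
hyperhyperimmune, and also whenever the set of strings has an infinite
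$\Delta^0_2$ subset. In both cases the strings may miss the maximum by a
constant. In particular, a $\Delta^0_2$ set is Turing complete iff it computes
infinitely many strings of maximal complexity. The exact thresholds in terms of
density are determined as well. A set of lengths of positive lower density or
of upper density $1$ forces completeness, whereas a single low$_2$ oracle
computes, for each $\varepsilon>0$, strings of maximal complexity for a set of
lengths of upper density at least $1-\varepsilon$. All results hold for every
universal machine.
\end{abstract}

\section{Introduction}

\noindent
Let $H$ denote prefix-free Kolmogorov complexity and $K$ the halting problem.
The largest complexity $M(n)$ of a binary string of length $n$ is $n+H(n)$, up
to an additive constant \cite{Chaitin}. A string chosen at random is likely to
come close to this value, but it is hard to produce such strings without ever
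making a mistake. Kjos-Hanssen, Merkle and Stephan \cite[Theorem~4.3]{KMS}
proved that $K\leq_T A$ iff $A$ computes, for every $n$, a string of length $n$
and complexity $M(n)$. Following a suggestion of Nies, they noted that
complexity $M(n)-O(1)$ is enough. They left open a question of Calude: does
every infinite set of strings of maximal complexity compute $K$? The subject of
this paper is how far their theorem extends from all lengths towards infinitely
many lengths. The following terminology will be used.

\begin{definition}
The \emph{deficiency} of a string $x$ is $|x|+H(|x|)-H(x)$. A set $S$ of strings
is \emph{$H$-maximal} if $H(x)=M(|x|)$ for all $x\in S$. It is \emph{nearly
maximal} if the deficiencies of its members are bounded from above. Its set of
lengths is $L(S)=\{|x|:x\in S\}$. An oracle $A$ \emph{enumerates} $S$ if $S$ is
r.e.\ relative to $A$.
\end{definition}

\noindent
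Every $H$-maximal set is nearly maximal. The main result,
Theorem~\ref{th:main}, says that an oracle which enumerates an infinite nearly
maximal set $S$ computes $K$ in each of two cases. The first case is that $L(S)$
is not strongly hyperhyperimmune. It covers all sets of lengths whose gaps are
recursively bounded and all sets of lengths of upper density $1$. The second
case is that $S$ has an infinite $K$-recursive subset; here the lengths may be
as sparse as one likes. Thus Calude's question has a positive answer for all
$\Sigma^0_2$ sets, and below $K$ the characterization of \cite{KMS} holds with
``infinitely many $n$'' in place of ``every $n$''.

The closest earlier work is that of Downey, Liu, Ng and Turetsky \cite{DLNT}.
They showed that every infinite $\Delta^0_2$ set of shortest programs computes
$K$, and their way of splitting a $\Delta^0_2$ set and acting on a part of small
weight is used below. A shortest program reveals a value of $H$, and it can be
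refuted by lowering that value. A string $x$ of maximal complexity does not come
with the value $H(|x|)$, and only a small fraction of the strings of any one
length can be refuted. The proofs must therefore decide which fraction to refute
without seeing the oracle. Hyperimmunity had appeared before in this context:
Miller \cite{MillerNote} proved it for infinite $\Pi^0_1$ nearly maximal sets,
and Bienvenu, Downey, Nies and Merkle \cite{BDNM} for the infinite hitting sets
of Solovay functions.

Some hypothesis on $S$ is necessary. A negative answer to the unrestricted
question follows quickly from a theorem of Harrison-Trainor, Liu and Lutz
\cite{HLL}, and also from a construction of Miller that appears in \cite{DLNT}.
It is therefore not claimed as new; see Remark~\ref{rem:negative}. In the last
section Miller's construction is refined to give low$_2$ counterexamples whose
lengths have upper density arbitrarily close to $1$. This shows that the density
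conditions of the main result are optimal, and that $\Delta^0_2$ cannot be
replaced by $\Delta^0_3$.

The universal prefix-free machine is arbitrary and fixed throughout. The
Kraft--Chaitin theorem, the coding theorem and other standard facts can be found
in \cite{DH}.

\section{Cheap colourings}

\noindent
Both completeness proofs assign to each length a suffix, called its colour,
which no member of a nearly maximal set can have. The use of the last few bits
of a string for this purpose goes back to \cite{KMS}. Here the colour of a length
may be changed, at a price that depends on the current complexity of that length.

Fix a recursive approximation $H_s(x)$ with values in $\omega$ that is
nonincreasing in $s$ and converges to $H(x)$. Fix an enumeration $(K_s)$ of $K$
with $K_0=\emptyset$ in which at most one number enters at each stage. The
\emph{weight} of $P\subseteq\omega$ at stage $s$ is
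\[
 w_s(P)=\sum_{n\in P}2^{-H_s(n)}.
\]
As $w_s(\omega)\leq 1$, among any $N$ pairwise disjoint sets there is one of
weight at most $1/N$.

\begin{definition}
Let $b\geq1$. A \emph{$b$-colouring} is a recursive function
$(n,s)\mapsto\chi_s(n)$ with values in $\{0,1\}^b$. Its \emph{cost} is
\[
 \sum_s w_s(\{n:\chi_{s+1}(n)\neq\chi_s(n)\}),
\]
and it is \emph{cheap} if the cost is at most $1$.
\end{definition}

\noindent
Each change at $n$ costs at least $2^{-H_0(n)}$, so a cheap colouring has a limit
$\chi(n)=\lim_s\chi_s(n)$ for all $n$. A set $S$ of strings \emph{avoids} $\chi$
if no $x\in S$ ends with $\chi(|x|)$.

\begin{pro}\label{pro:avoid}
Let $\chi^1,\chi^2,\ldots$ be uniformly recursive, where $\chi^b$ is a cheap
$b$-colouring. Then every nearly maximal set avoids $\chi^b$ for almost all $b$.
\end{pro}

\begin{proof}
Consider the uniformly r.e.\ sets
\[
 Q(b,n)=\{(\chi^b_s(n),H_s(n)):s\in\omega\}.
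\]
Give a pair $(d,h)\in Q(b,n)$ the weight $2^{-h}$, and look at the first stage
$s$ at which it occurs. The pairs with $s=0$ or $H_s(n)<H_{s-1}(n)$ have distinct
second components, all at least $H(n)$. So their total weight is at most
$2^{1-H(n)}$. For every other pair, $H_s(n)=H_{s-1}(n)$ and
$\chi^b_s(n)\neq\chi^b_{s-1}(n)$, so its weight is a term of the cost of
$\chi^b$. It follows that for each $b$,
\[
 \sum_n\ \sum_{(d,h)\in Q(b,n)}2^{-h}\leq 2+1=3.
\]
For all $b\geq 1$, $n\geq b$, $(d,h)\in Q(b,n)$ and $y\in\{0,1\}^{n-b}$, request a
description of length $h+n-\lfloor b/2\rfloor$ for the string $yd$. These
requests form an r.e.\ set of total weight at most
$3\sum_{b\geq1}2^{-\lceil b/2\rceil}=6$. Now $(\chi^b(n),H(n))\in Q(b,n)$. Hence
the Kraft--Chaitin theorem gives a constant $c$, independent of $b$ and $n$, such
that every string $x$ of length $n$ ending with $\chi^b(n)$ satisfies
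\[
 H(x)\leq n+H(n)-\lfloor b/2\rfloor+c.
\]
For large $b$ the deficiency of such a string exceeds the bound that belongs to
the given nearly maximal set.
\end{proof}

\section{Sets of lengths}

\noindent
Recall that an infinite set $L$ is \emph{strongly hyperhyperimmune} if there is no
uniformly r.e.\ sequence of pairwise disjoint sets all of which meet $L$.
Allowing only finite sets given by canonical indices yields the weaker notion of
a hyperimmune set.

The proof in \cite{KMS} uses prescribed lengths to compute short lists of
candidates for $H(n)$, and then applies a theorem of Beigel et al.\
\cite{Beigel}. The next proof codes $K$ directly. Its last step is modelled on
Jockusch's nonuniform argument \cite{Jockusch} that a diagonally nonrecursive
(DNR) function with finite range computes one with two values.

\begin{theorem}\label{th:lengths}
Suppose that $A$ enumerates an infinite nearly maximal set $S$ such that $L(S)$
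is not strongly hyperhyperimmune. Then $K\leq_T A$.
\end{theorem}

\begin{proof}
Let $V_0,V_1,\ldots$ be uniformly r.e., pairwise disjoint sets which all meet
$L(S)$. The proof has three parts: a cheap $b$-colouring is built uniformly in
$b$, two properties of $S$ are derived from it, and these are used to enumerate
the complement of $K$ relative to $A$.

First, given $b$, let $k=2^b$ and let $d_1,\ldots,d_k$ list $\{0,1\}^b$. For
$\bar e=(e_1,\ldots,e_k)\in\omega^k$ put
\[
 N_{\bar e}=k\cdot 2^{k+e_1+\cdots+e_k},
 \qquad\text{so that}\qquad \sum_{\bar e}k/N_{\bar e}=1.
\]
For each $\bar e$ and each $\bar u\in\{1,\ldots,N_{\bar e}\}^k$, effectively
reserve $b+1$ of the sets $V_j$, using no set twice. Let the \emph{cell}
$V_{\bar e,\bar u}$ be their union with the numbers below $b$ removed. The cells
are uniformly r.e.\ and pairwise disjoint, and each of them meets $L(S)$.
Enumerate them so that each stage puts at most one number into at most one cell.
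For $1\leq i\leq k$ and $1\leq v\leq N_{\bar e}$ define the \emph{slab}
\[
 X_{\bar e,i,v}=\bigcup\{V_{\bar e,\bar u}:u_i=v\},
\]
and write $X_{\bar e,i,v}[s]$ for the part enumerated by stage $s$. For fixed
$\bar e$ and $i$ these $N_{\bar e}$ slabs are pairwise disjoint.

At stage $s+1$, do the following for each $\bar e$ and $i$ with
$e_i\in K_{s+1}-K_s$. Take the least $v$ with
$w_s(X_{\bar e,i,v}[s])\leq1/N_{\bar e}$ and give the \emph{mark} $i$ to all
numbers in $X_{\bar e,i,v}[s]$. This is a finite task, as only finitely many
cells are nonempty at stage $s$. Let $\chi^b_s(n)=d_i$ if $i$ is the least mark
that $n$ has at stage $s$, and $\chi^b_s(n)=0^b$ if $n$ has no mark. Each pair
$(\bar e,i)$ acts at most once and adds at most $1/N_{\bar e}$ to the cost. Thus
$\chi^b$ is cheap. By Proposition~\ref{pro:avoid} one can fix $b$ such that $S$
avoids $\chi^b$.

Second, call $(\bar e,i)$ \emph{certified at stage $s$} if for every
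$v\in\{1,\ldots,N_{\bar e}\}$ there is a string $x\in S$ which ends with $d_i$ and
has $|x|\in X_{\bar e,i,v}[s]$. Call it \emph{certified} if this holds for some
$s$. These relations are r.e.\ relative to $A$, and they have the following
properties.
\begin{itemize}
\item[(a)] For every $\bar e$ there is an $i$ such that $(\bar e,i)$ is certified.
\item[(b)] If $(\bar e,i)$ is certified at stage $s$, none of
$e_1,\ldots,e_{i-1}$ is in $K$, and $e_i\notin K_s$, then $e_i\notin K$.
\end{itemize}
Suppose that (a) fails for $\bar e$. Then for each $i$ there is $u_i$ such that no
member of $S$ ending with $d_i$ has its length in $X_{\bar e,i,u_i}$. The cell
$V_{\bar e,\bar u}$ lies in all $k$ of these slabs, and it contains the length of
some $x\in S$. Since $|x|\geq b$, the string $x$ ends with some $d_i$, which is a
contradiction.

For (b), suppose that $e_i\in K_{t+1}-K_t$ with $t\geq s$. Then for some $v$ all
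numbers in $X_{\bar e,i,v}[s]$ get the mark $i$. They can be marked only on behalf
of $\bar e$, so they never get a smaller mark, and their final colour is $d_i$.
One of them is the length of a member of $S$ ending with $d_i$. This contradicts
the choice of $b$.

Third, call a tuple $(a_1,\ldots,a_m)$ with $m\leq k$ \emph{blocking} if none of
its entries is in $K$ and there are no $\bar e\in\omega^k$ extending it and
$j\leq m$ such that $(\bar e,j)$ is certified. The empty tuple is blocking, and by
(a) no tuple of length $k$ is. Fix a blocking tuple $(a_1,\ldots,a_m)$ of
greatest length, so $m<k$. Then a number $a$ is outside $K$ iff there are a stage
$s$ and an extension $\bar e$ of $(a_1,\ldots,a_m,a)$ such that
\[
 a\notin K_s\quad\text{and}\quad(\bar e,m+1)\text{ is certified at stage }s.
\]
Indeed, this condition implies $a\notin K$ by (b). Conversely, let $a\notin K$. As
$(a_1,\ldots,a_m,a)$ is not blocking, $(\bar e,j)$ is certified for some extension
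$\bar e$ of it and some $j\leq m+1$. As $(a_1,\ldots,a_m)$ is blocking, $j=m+1$.
So the complement of $K$ is r.e.\ relative to $A$, and $K\leq_T A$.
\end{proof}

\noindent
The \emph{lower} and \emph{upper density} of a set $L$ are the lower and upper
limit of $|L\cap\{0,\ldots,n-1\}|/n$. Part (3) of the next corollary is obtained
by an argument of Jockusch and Stephan \cite{JockuschStephan}.

\begin{cor}\label{cor:sparse}
Suppose that $K\not\leq_T A$ and that $A$ enumerates an infinite nearly maximal
set $S$. Then the following hold.
\begin{enumerate}
\item[\rm(1)] $L(S)$ has lower density $0$ and upper density less than $1$.
\item[\rm(2)] $A$ computes a hyperimmune set.
\item[\rm(3)] $A'$ computes a function that is DNR relative to $K$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{th:lengths}, $L(S)$ is strongly hyperhyperimmune.

(1): In a set of positive lower density the $n$th element is $O(n)$, so such a set
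is not hyperimmune. A set of upper density $1$ meets each of the disjoint sets
$\{2^j(2m+1):m\in\omega\}$, since each of them has positive density.

(2): Take an infinite $A$-recursive set $S_0\subseteq S$. Then $L(S_0)\leq_T A$,
and $L(S_0)$ is hyperimmune because it is an infinite subset of $L(S)$.

(3): Given $e$, let $V_j$ be the set of all $n$ such that $\varphi^{K_n}_e(e)$
halts within $n$ steps with output $j$. These sets are uniformly recursive and
pairwise disjoint, so $A'$ can find a $j$ with $V_j\cap L(S)=\emptyset$. If
$\varphi^K_e(e)$ were equal to $j$, then $V_j$ would be cofinite and would meet
$L(S)$.
\end{proof}

\section{Sets with a $K$-recursive subset}

\noindent
An infinite $K$-recursive set can be strongly hyperhyperimmune. Nevertheless it
can be split uniformly into any finite number of nonempty parts. This is the
combinatorial content of a construction of Downey, Liu, Ng and Turetsky
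\cite[Section~3]{DLNT}; a proof is included for the form needed here.

\begin{pro}\label{pro:split}
From a recursive approximation $(D_s)$ converging to a set $D\subseteq\omega$ and
from numbers $r$ and $N\geq1$, one can compute a recursive partition
$P_1,\ldots,P_N$ of $\{n:n\geq r\}$ such that, if $D$ is infinite, then every
$P_v$ meets $D$.
\end{pro}

\begin{proof}
Treat the numbers $n\geq r$ in increasing order. Let $a_v(n)$ be the least
$t\leq n$ for which some $m<t$ in $P_v$ belongs to all of
$D_t,D_{t+1},\ldots,D_n$. If there is no such $t$, let $a_v(n)=n+1$. Put $n$ into
$P_v$ for the least $v$ that maximizes $a_v(n)$.

If $P_v$ meets $D$, then $a_v(n)$ is bounded. If $P_v$ misses $D$, then for every
$T$ and almost all $n$, no $m<T$ in $P_v$ belongs to $D_n$; hence $a_v(n)$ tends
to infinity. So if some part misses $D$, then almost all numbers are put into
parts that miss $D$, and $D$ is finite.
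\end{proof}

\noindent
To use this proposition one needs a suffix that is shared by infinitely many of
the given strings. Such a suffix cannot be built into the colouring as a
parameter, because its description would use up the gain in
Proposition~\ref{pro:avoid}. Instead, the number $e$ is coded with the suffix of
the $e$th string. This choice can be approximated recursively, and it is good for
almost all $e$.

\begin{theorem}\label{th:limit}
Suppose that $A$ enumerates a nearly maximal set $S$ which has an infinite
$K$-recursive subset. Then $K\leq_T A$.
\end{theorem}

\begin{proof}
Let $G\subseteq S$ be infinite and $K$-recursive, and let $(G_s)$ be a recursive
sequence of finite sets converging pointwise to $G$. Again a cheap $b$-colouring is
built uniformly in $b$.

Order the strings of length at least $b$ length-lexicographically. Let $d_e$
consist of the last $b$ bits of the $e$th such string in $G$. Let $\tau_e(n)$
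consist of the last $b$ bits of the $e$th such string in $G_n$, with
$\tau_e(n)=0^b$ if $G_n$ has too few of them. The function $\tau$ is recursive,
and for each $e$ one has $\tau_e(n)=d_e$ for almost all $n$. Define
\[
 D_e=\{n:\text{some $x\in G$ of length $n$ ends with $\tau_e(n)$}\}.
\]
Replacing $G$ by $G_s$ gives a recursive approximation to $D_e$, uniformly in $b$
and $e$. Let $P_{e,r,v}$, for $1\leq v\leq 2^{e+1}$, be the partition which
Proposition~\ref{pro:split} yields for $D_e$, $r$ and $N=2^{e+1}$.

Start with $\chi^b_0(n)=0^b$ for all $n$. If $e\in K_{s+1}-K_s$, let $r$ be the
least stage with $K_r\restrict e=K_s\restrict e$. Take the least $v$ such that the
set
\[
 P=P_{e,r,v}\cap\{0,\ldots,s\}
\]
has $w_s(P)\leq2^{-e-1}$, and put $\chi^b_{s+1}(n)=\tau_e(n)$ for all $n\in P$.
No other colours are changed. The cost is at most $\sum_e2^{-e-1}=1$, so by
Proposition~\ref{pro:avoid} one can fix $b$ such that $S$ avoids $\chi^b$.

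There are only finitely many strings of length $b$. Hence there is $e_0$ such that
for every $e\geq e_0$, infinitely many members of $G$ end with $d_e$. For these
$e$ the set $D_e$ is infinite.

Now $K$ is computed from $A$ by recursion, with $K\restrict e_0$ as a finite
parameter. Given $e\geq e_0$ and $K\restrict e$, find the least $r$ with
$K_r\restrict e=K\restrict e$. Using $A$, search for strings $x_v\in S$, one for
each $v\in\{1,\ldots,2^{e+1}\}$, such that
\[
 |x_v|\in P_{e,r,v}\quad\text{and}\quad x_v\text{ ends with }\tau_e(|x_v|).
\]
The search terminates because every $P_{e,r,v}$ meets $D_e$ and $G\subseteq S$. Let
$t=\max_v|x_v|$, and note that $t\geq r$. It remains to show that $e\in K$ iff
$e\in K_t$.

Suppose that $e\in K_{s+1}-K_s$ with $s\geq t$. At stage $s+1$ the construction
uses the same $r$, so for some $v$ it gives $|x_v|$ the colour $\tau_e(|x_v|)$. No
number below $e$ enters $K$ later. If a number $e'>e$ enters later, then the stage
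$r'$ used for $e'$ is at least $s+1$, since $e\notin K_s$. So $e'$ changes only
colours of numbers above $s$. Therefore $x_v$ ends with the final colour of
$|x_v|$, which contradicts the choice of $b$.
\end{proof}

\section{Characterizing the oracles above $K$}

\noindent
The two preceding theorems combine to the following characterization. The
equivalence of (1) and (2) is the theorem of Kjos-Hanssen, Merkle and Stephan,
which is not used in the proof.

\begin{theorem}\label{th:main}
For any set $A$ the following statements are equivalent.
\begin{enumerate}
\item[\rm(1)] $K\leq_T A$.
\item[\rm(2)] $A$ computes an $H$-maximal set with a string of every length.
\item[\rm(3)] $A$ enumerates a nearly maximal set whose set of lengths has
positive lower density or upper density $1$.
\item[\rm(4)] $A$ enumerates an infinite nearly maximal set whose set of lengths
is not strongly hyperhyperimmune.
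\item[\rm(5)] $A$ enumerates a nearly maximal set which has an infinite
$K$-recursive subset.
\end{enumerate}
If $A\leq_T K$, or if $A'$ computes no function that is DNR relative to $K$, then
they are also equivalent to the next statement.
\begin{enumerate}
\item[\rm(6)] $A$ enumerates an infinite nearly maximal set.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) implies (2) and (5): The set of all $x$ with $H(x)=M(|x|)$ is $K$-recursive.

(2) implies (3): An $H$-maximal set is nearly maximal.

(3) implies (4): This was shown in the proof of Corollary~\ref{cor:sparse}~(1).

(4) implies (1) by Theorem~\ref{th:lengths}, and (5) implies (1) by
Theorem~\ref{th:limit}.

Clearly (2) implies (6). The set in (6) has an infinite $A$-recursive subset, so
(6) implies (5) when $A\leq_T K$. Under the other assumption on $A$, (6) implies
(1) by Corollary~\ref{cor:sparse}~(3).
\end{proof}

\noindent
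Every infinite $\Sigma^0_2$ set has an infinite $K$-recursive subset. This gives
the following answer to Calude's question and to its variant with bounded
deficiency.

\begin{cor}\label{cor:sigma}
Every infinite nearly maximal $\Sigma^0_2$ set computes $K$.
\end{cor}

\begin{remark}
Hirschfeldt, Jockusch, Kjos-Hanssen, Lempp and Slaman \cite{HJKLS} showed that
every $\Delta^0_2$ set or its complement has an infinite $\Delta^0_2$ subset which
does not compute $K$. Harrison-Trainor, Liu and Lutz \cite{HLL} showed that every
set of positive lower density has an infinite subset which does not compute $K$.
The natural combination of these theorems is false: for each $\varepsilon>0$
there is a $\Delta^0_2$ set of lower density above $1-\varepsilon$ all of whose
infinite $\Delta^0_2$ subsets compute $K$. To see this, number the strings
length-lexicographically and take those of deficiency at most $c$. By Chaitin's
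counting theorem \cite{Chaitin} this set omits at most $2^{n-c+O(1)}$ strings of
each length $n$. So its lower density is above $1-\varepsilon$ for large $c$, and
Corollary~\ref{cor:sigma} applies to its infinite $\Delta^0_2$ subsets.
\end{remark}

\section{Incomplete oracles}

\noindent
A set $A$ is \emph{low for $\Omega$} if Chaitin's $\Omega$ is Martin-L\"of random
relative to $A$. The following three results about this notion will be used.
\begin{itemize}
\item Every nonempty $\Pi^0_1$ class of sets has a member that is low for
$\Omega$ (Downey, Hirschfeldt, Miller and Nies \cite{DHMN}; Reimann and Slaman
\cite{RS}).
\item If $A$ is low for $\Omega$, then there is a constant $c$ with
$H(j)\leq H^A(j)+c$ for infinitely many $j$ (Miller \cite{MillerWLK}).
\item If $A$ is low for $\Omega$, then $A'\leq_T A\oplus K$ (Nies, Stephan and
Terwijn \cite{NST}).
\end{itemize}
A set is \emph{PA-complete} if it computes a member of every nonempty recursively
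bounded $\Pi^0_1$ class. Such a set can make \emph{co-r.e.\ selections} in the
following sense. Let $E_i$ be nonempty finite sets given by canonical indices, and
let $F_i\subseteq E_i$ be uniformly co-r.e. Then the set computes a function $p$
with $p(i)\in F_i$ whenever $F_i\neq\emptyset$. Indeed, it suffices to ask that
$p(i)\in E_i$ and that $p(i)$ lies in every nonempty stage of the decreasing
approximation to $F_i$; this defines a nonempty recursively bounded $\Pi^0_1$
class.

Miller \cite[Section~3]{DLNT} obtained infinitely many exact values of $H$ by
comparing $H$ with a lower bound that is low for $\Omega$, and fixing the least
difference that occurs infinitely often. The next proof applies this idea to the
total weight of an interval, which yields most of the values on that interval at
once.

\begin{pro}\label{pro:values}
Let $A$ be PA-complete and low for $\Omega$, and let $\varepsilon>0$. Let $f$ be an
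integer-valued function such that $|f-H|$ is bounded and $f$ has a nonincreasing
integer-valued recursive approximation $(f_s)$. Then there is a set $B$ of upper
density at least $1-\varepsilon$ such that $A$ computes both $B$ and the
restriction of $f$ to $B$.
\end{pro}

\begin{proof}
One may assume that $\varepsilon<1$ is rational. Fix an integer
$q\geq2/\varepsilon$ and let
\[
 I_j=\{n:q^j\leq n<q^{j+1}\},\qquad W(j)=\sum_{n\in I_j}2^{-f(n)}.
\]
Define $W_s(j)$ in the same way from $f_s$. The function $W$ is approximable from
below and has a finite sum. So by the coding theorem $W(j)\leq\beta2^{-H(j)}$ for
some constant $\beta$. A number $n\in I_j$ is described by $j$ and its position in
$I_j$. So $2^{-f(n)}\geq\alpha2^{-H(j)}/|I_j|$ for some constant $\alpha>0$. With
$\gamma=\alpha/\beta$ one gets
\begin{equation}\label{eq:W}
 \alpha2^{-H(j)}\leq W(j)\leq\beta2^{-H(j)}
 \quad\text{and}\quad
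 2^{-f(n)}\geq\frac{\gamma W(j)}{|I_j|}\ \text{ for }n\in I_j.
\end{equation}

The functions $g:\omega\to\omega$ with $g\leq H$ and $\sum_j2^{-g(j)}\leq1$ form a
nonempty recursively bounded $\Pi^0_1$ class. Fix a member $g\leq_T A$. By the
Kraft--Chaitin theorem relative to $A$, $H^A\leq g+O(1)$. As $A$ is low for
$\Omega$, the difference $H(j)-g(j)$ is bounded on an infinite set. Together with
\eqref{eq:W} this shows that
\[
 \rho=\limsup_j W(j)2^{g(j)}
\]
is positive and finite. Put $\eta=\gamma\varepsilon/4$. Choose rationals
$\rho_0,\rho_1$ with $0<\rho_0<\rho<\rho_1\leq(1+\eta)\rho_0$, and choose $j_0$
such that $W(j)\leq\rho_12^{-g(j)}$ for all $j\geq j_0$.

Call $(j,s)$ \emph{good} if $j\geq j_0$ and $W_s(j)>\rho_02^{-g(j)}$. This relation
is $A$-recursive, and infinitely many $j$ occur in good pairs. For a good pair,
\[
 W(j)-W_s(j)\leq(\rho_1-\rho_0)2^{-g(j)}\leq\eta W(j).
\]
Each $n\in I_j$ with $f(n)<f_s(n)$ contributes at least $2^{-f(n)-1}$ to the left
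side. By \eqref{eq:W} there are at most
$2\eta|I_j|/\gamma=\varepsilon|I_j|/2$ such $n$. Hence there is a set
$E\subseteq I_j$ with
\[
 |E|\geq(1-\varepsilon/2)|I_j|\quad\text{and}\quad
 f(n)=f_s(n)\text{ for all }n\in E.
\]
This property of $E$ is co-r.e.\ uniformly in $(j,s)$, so $A$ can select such an $E$
for every good pair.

Using $A$, find an infinite sequence of good pairs with strictly increasing first
components, and let $B$ be the union of the selected sets. Then $A$ computes $B$
and the values of $f$ on $B$. For each $j$ in the sequence, the proportion of the
numbers below $q^{j+1}$ that lie in $B$ is at least
$(1-\varepsilon/2)(1-1/q)\geq1-\varepsilon$.
\end{proof}

\begin{theorem}\label{th:incomplete}
There is a set $A$ with the following properties.
\begin{enumerate}
\item[\rm(1)] $A''\leq_T K'$; in particular, $A$ is $\Delta^0_3$ and
$K\not\leq_T A$.
\item[\rm(2)] A single $K$-recursive function dominates all $A$-recursive
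functions.
\item[\rm(3)] For every $\varepsilon>0$, $A$ computes an $H$-maximal set $S$ such
that $L(S)$ has upper density at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a constant $c$, consider the class of $\{0,1\}$-valued DNR functions $X$ such
that $H^X(\Omega\restrict m)\geq m-c$ for all $m$. It is a $\Pi^0_1$ class relative
to $K$, and all its members are PA-complete and low for $\Omega$. By the first
result quoted above it is nonempty for some $c$. The low basis theorem
\cite{JockuschSoare} relative to $K$ gives a member $A$ with
$(A\oplus K)'\leq_T K'$. Since $A'\leq_T A\oplus K$, statement (1) follows.

For (2), let $t(m)$ be the least stage from which on the first $m$ bits of the
usual approximation to $\Omega$ are correct. Then $t\leq_T K$. If $h\leq_T A$ and
$h(m)\geq t(m)$ for infinitely many $m$, then
$H^A(\Omega\restrict m)\leq2\log m+O(1)$ for these $m$, which is impossible.

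For (3), apply Proposition~\ref{pro:values} to $f(n)=M(n)-n$, with the
approximation $f_s(n)=\max\{H_s(x):|x|=n\}-n$. For $n$ in the resulting set $B$,
the oracle $A$ computes $M(n)$. The condition $H(x)\geq h$ is co-r.e.\ uniformly in
$x$ and $h$. So $A$ can select, for each $n\in B$, a string of length $n$ with
complexity at least $M(n)$. Let $S$ consist of the selected strings.
\end{proof}

\noindent
By Corollary~\ref{cor:sparse}, the lengths of each infinite set $S$ in (3) have
lower density $0$. Thus neither density condition in Theorem~\ref{th:main}~(3) can
be weakened, even for $H$-maximal sets. By (2), the gaps of $L(S)$ have a
$K$-recursive bound. So such a bound can replace neither the hypothesis of
Theorem~\ref{th:lengths} nor that of Theorem~\ref{th:limit}.

A second question in \cite[Remark~4.4]{KMS} asks whether the graph of $H$ on an
infinite set can fail to compute $K$. Miller's construction shows that it can. The
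results above determine how dense that set can be.

\begin{cor}
For $B\subseteq\omega$ let $Z_B=\{\langle n,H(n)\rangle:n\in B\}$. If $B$ is
infinite and $K\not\leq_T Z_B$, then $B$ is strongly hyperhyperimmune, and so has
lower density $0$ and upper density less than $1$. For every $\varepsilon>0$ there
is a set $B$ of upper density at least $1-\varepsilon$ with $K\not\leq_T Z_B$.
\end{cor}

\begin{proof}
Suppose that $K\not\leq_T Z_B$. The cone avoidance basis theorem
\cite{JockuschSoare} relative to $Z_B$ gives a PA-complete set $A\geq_T Z_B$ with
$K\not\leq_T A$. Fix $c$ with $M(n)\geq n+H(n)-c$ for all $n$. For each $n\in B$,
the oracle $A$ can select a string of length $n$ and complexity at least
$n+H(n)-c$. Now Theorem~\ref{th:lengths} and Corollary~\ref{cor:sparse} apply. For
the last assertion, use Proposition~\ref{pro:values} with $f=H$ and the set $A$
constructed for Theorem~\ref{th:incomplete}.
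\end{proof}

\begin{remark}\label{rem:negative}
The mere existence of an infinite $H$-maximal set not computing $K$ can be read off
from earlier work in two ways. One is to run Miller's construction with $M(n)-n$ in
place of $H(n)$ and then make a co-r.e.\ selection. The other is to apply the
theorem of Harrison-Trainor, Liu and Lutz \cite{HLL} to the set of all strings of
maximal complexity, which has positive lower density. To check the density,
suppose that fewer than $2^{n-d}$ strings of length $n$ have complexity $M(n)$.
From a shortest program for $n$, the number $d$ and the bounded number
$M(n)-n-H(n)$, one can enumerate the other strings of length $n$ until fewer than
$2^{n-d}$ remain. A string of complexity $M(n)$ then has a description of length
$n+H(n)-d+O(\log d)$, which is impossible for large $d$.
\end{remark}

\begin{remark}
Two cases are not settled here. Corollary~\ref{cor:sigma} and
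Theorem~\ref{th:incomplete} leave open whether every infinite $H$-maximal
$\Pi^0_2$ set computes $K$. Also, the proof of Theorem~\ref{th:limit} approximates
the strings themselves. It does not show whether it would suffice that $L(S)$,
rather than $S$, has an infinite $K$-recursive subset.
\end{remark}

\end{document}
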